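\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{IntroThm}{Theorem}
\newtheorem*{IntroCor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{IntroRemark}{Remark}
\newtheorem*{IntroNotConv}{Notation and Conventions}
\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\seg}{\operatorname{seg}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\reg}{{\operatorname{reg}}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
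\newcommand{\sM}{{\mathcal M}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}

\title[Riemann-Roch for 0-cycles via Segre classes]{A short proof of Riemann-Roch for 0-cycles on a singular variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a quasi-projective scheme over an infinite field, regular of pure dimension $d$ outside a closed subset $X^*$ of smaller dimension. Levine has constructed a Chern class map $c_d$ from $K_0(X)$ to the group of 0-cycles $\CH^d(X,X^*)$, and has shown that it inverts the cycle class map up to the factor $(-1)^{d-1}(d-1)!$. We give a short proof of this theorem. We obtain $c_d$ as a Segre class, whose construction rests on one dimension count for a pencil of sections. The proof is the same in all characteristics, and uses neither resolution of singularities nor alterations.
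\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

On a smooth quasi-projective variety $X$ of dimension $d$, one passes from 0-cycles to $K_0(X)$ by sending a closed point to the class of its residue field, and one comes back by the $d$th Chern class. The Riemann-Roch theorem without denominators \cite{Jouanolou}, \cite[Example 15.3.1]{Fulton} computes the composition:
\[
c_d([k(x)])=(-1)^{d-1}(d-1)!\,[x].
\]
If $X$ is singular, ordinary rational equivalence is too coarse for the first map to be defined. Levine and Weibel \cite{LW} therefore introduced a finer group, in which the 0-cycles avoid the singular locus, and the relations come from curves that are local complete intersections where they cross it. The cycle class map exists on this group. The difficulty moves to the Chern class, since every rational equivalence used in its construction must now be realized on curves of this special kind.

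Fix an infinite field $k$. By a \emph{pair of dimension $d\ge1$} we mean a $d$-dimensional quasi-projective $k$-scheme $X$ together with a closed subset $X^*$ of dimension $<d$, such that $X\setminus X^*$ is regular of pure dimension $d$. The associated group of 0-cycles $\CH^d(X,X^*)$ is recalled in \S\ref{sec:Cycles}. Write $X_\reg(d)$ for the $d$-dimensional part of the regular locus of $X$, and $F^dK_0(X)\subset K_0(X)$ for the subgroup generated by the classes $[k(x)]$ of its closed points. We prove the following theorem of Levine \cite[Theorem 1]{L26}.

\begin{IntroThm}\label{IntroThm}
Let $(X,X^*)$ be a pair of dimension $d$ over an infinite field $k$. There is a Chern class map of pointed sets $c_d:K_0(X)\to\CH^d(X,X^*)$, and the following hold.
\begin{enumerate}
\item The map $c_d$ is additive on $F^dK_0(X)$.
\item The rule $x\mapsto[k(x)]$ defines a surjective homomorphism
\[
\cl^d:\CH^d(X,X^*)\to F^dK_0(X).
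\]
\item The composition $c_d\circ\cl^d$ on $\CH^d(X,X^*)$ and the composition $\cl^d\circ c_d$ on $F^dK_0(X)$ are both multiplication by $(-1)^{d-1}(d-1)!$.
\end{enumerate}
\end{IntroThm}

\begin{IntroCor}
The kernel of $\cl^d$ is annihilated by $(d-1)!$.
\end{IntroCor}

The admissible pairs of \cite{L26} are those of our pairs for which $X$ is reduced away from its components of dimension $<d$; we have no need of this extra condition. We check in \S\ref{sec:Comparison} that for an admissible pair our $c_d$ is the map constructed in \cite{L26}.

The result originates in Levine's unpublished manuscript \cite{L85}. Surfaces were treated by Biswas-Srinivas \cite{BS} over an algebraically closed field, and by Binda-Krishna-Saito \cite{BKS} over an infinite field. Gupta-Krishna \cite{GK} obtained affine cases of the Corollary by means of Euler class groups. As far as we know, the only earlier proof of the full statement is that of \cite{L26}. It establishes a moving lemma and a second description of the relations in $\CH^d(X,X^*)$, uses these to pull back Chow groups from homogeneous spaces, and presents $K_0(X)$ by morphisms to Grassmannians and flag varieties. The Riemann-Roch formula is then reduced to the smooth case, by resolution of singularities in characteristic zero, and by spreading out and alterations in positive characteristic.

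We use none of these steps. For $P$ smooth and projective over $X$, we intersect $\dim P$ line bundles on $P$ and push the resulting 0-cycle down to $X$. Its class is independent of the sections used, because a general pencil of sections sweeps out a curve which, for $d\ge2$, embeds in $X$ near $X^*$ (\S\ref{sec:Intersect}). Taking $P=\P(E)$ gives the $d$th Segre class of a vector bundle $E$. Now vector bundles, taken modulo trivial summands and the splitting of extensions, already form a group (\S\ref{sec:K0}). So the Segre class passes to $K_0(X)$ with no need of a Whitney formula, and this gives $c_d$ (\S\ref{sec:Chern}). Finally, the Riemann-Roch formula reduces to an equality of degrees, which we verify on a single blow-up (\S\ref{sec:RR}).

\begin{IntroRemark}
Several ideas are borrowed. Projecting a general curve in $X\times\P^1$ to a Cartier curve on $X$ is the method of \cite[\S3]{BS} and \cite[\S2]{L26}, and goes back to \cite{L85}. The reduction of Riemann-Roch to degrees, by compactifying and deleting one point at a time, is taken from the proof of \cite[Theorem 7.2]{L26}. Defining Chern classes through Segre classes follows Fulton \cite[Chapter 3]{Fulton}. The route from relatively very ample line bundles, through multilinearity, to Segre classes is the one Elkik \cite{Elkik} takes for intersection bundles. The deformation of an extension to a direct sum over $\P^1$ is standard; see for instance \cite{BGS}.
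\end{IntroRemark}

\begin{IntroNotConv}
1. Schemes are separated and of finite type over $k$, and a scheme of negative dimension is empty. Throughout, $(X,X^*)$ is a pair of dimension $d$, and $X^*$ has its reduced structure. We write $X(d)$ for the reduced union of the $d$-dimensional components of $X$, and $[X]_d$ for its fundamental class. We set
\[
\epsilon:=(-1)^{d-1}(d-1)!.
\]
2. A property holds for a \emph{general} element of a finite dimensional $k$-vector space if it holds at the $k$-points of a dense open subset. As $k$ is infinite, finitely many such properties can be satisfied at once.\\[2pt]
3. The zero scheme of a section $s$ of a vector bundle is $V(s)$, and $|Z|$ is the cycle of a closed subscheme $Z$. The section $s$ is \emph{regular} if its local components form a regular sequence at each point of $V(s)$; equivalently, its Koszul complex resolves $\sO_{V(s)}$. On a Cohen-Macaulay scheme, this holds wherever the codimension of $V(s)$ is the rank of the bundle.\\[2pt]
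4. $\CH_*(Y)$ is the ordinary Chow group, and $c^F(\alpha)=\sum_ic_i^F(\alpha)$ is the total Chern class of $\alpha\in K_0(Y)$, acting on $\CH_*(Y)$ \cite[\S\S3.1, 3.2]{Fulton}. It takes sums to products and satisfies the projection formula. If $E$ has rank $r+1$ and $\pi:\P(E)\to Y$ is the bundle of lines in $E$, then by definition
\[
c_i^F(-[E])\cap\gamma=\pi_*\bigl(c_1^F(\sO(1))^{i+r}\cap\pi^*\gamma\bigr).
\]
5. We use the following standard facts.
\begin{enumerate}
\item[(F1)] Let $q:W\to W'$ be a proper surjection of integral schemes, and let $f\in k(W)^\times$. Then $q_*\Div f$ is zero if $\dim W'<\dim W$, and is the divisor of the norm of $f$ otherwise \cite[Proposition 1.4]{Fulton}.
\item[(F2)] If $s$ is a regular section of a rank $m$ bundle $E$ on an equi-dimensional scheme $Y$, then $|V(s)|$ represents $c_m^F(E)\cap[Y]$ \cite[Proposition 14.1]{Fulton}.
\item[(F3)] A closed immersion that factors as a regular embedding followed by a smooth morphism is a regular embedding \cite[B.7.5, B.7.6]{Fulton}, \cite[Expos\'e VIII, \S1]{SGA6}.
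\end{enumerate}
\end{IntroNotConv}

\section{0-cycles and the cycle class map}\label{sec:Cycles}

Let $C$ be a scheme of dimension $\le1$, with one-dimensional integral components $C_j$ of multiplicities $m_j$. For a unit $f$ on the complement of finitely many closed points of $C$, put $\Div f:=\sum_jm_j\Div(f|_{C_j})$. If $f=a/b$ with $a,b$ non-zero divisors in the one-dimensional local ring $\sO_{C,x}$, then by \cite[Lemma A.2.7]{Fulton} the coefficient of $x$ in $\Div f$ is the difference of lengths
\begin{equation}\label{eqn:Order}
\ell(\sO_{C,x}/(a))-\ell(\sO_{C,x}/(b)).
\end{equation}

\begin{definition}[\cite{LW}, {\cite[\S1]{L26}}]
A \emph{Cartier curve} is a closed subscheme $C\subset X$ of pure dimension one that meets $X^*$ in finitely many points, at each of which its ideal is generated by a regular sequence. Let $Z^d(X\setminus X^*)$ be the free abelian group on the closed points of $X\setminus X^*$. Let $R^d(X,X^*)$ be the subgroup generated by the cycles $\Div f$, where $C$ is a Cartier curve, $T\subset C\setminus X^*$ is a finite set of closed points, and $f$ is a unit on $C\setminus T$. Set
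\[
\CH^d(X,X^*):=Z^d(X\setminus X^*)/R^d(X,X^*).
\]
\end{definition}

There is an evident map $\CH^d(X,X^*)\to\CH_0(X)$. In particular, classes in $\CH^d(X,X^*)$ have a degree when $X$ is projective.

\begin{lemma}\label{lem:Restrict}
Let $U\subset X$ be an open subscheme of dimension $d$. Restriction of cycles induces a homomorphism $\CH^d(X,X^*)\to\CH^d(U,U\cap X^*)$. If $U=X\setminus\{x\}$ for a closed point $x\notin X^*$, its kernel is generated by $[x]$.
\end{lemma}

\begin{proof}
A Cartier curve on $X$ meets $U$ in a Cartier curve or in the empty set. If $U=X\setminus\{x\}$ with $x\notin X^*$, the closure of a Cartier curve on $U$ is a Cartier curve on $X$, so each relation on $U$ is the restriction of a relation on $X$.
\end{proof}

The next lemma supplies all the general position needed in \S\S\ref{sec:Cycles}--\ref{sec:RR}.

\begin{lemma}\label{lem:General}
Let $E$ be a rank $m$ vector bundle on a scheme $Y$, let $e$ be a section of $E$, and let $\Gamma$ be a finite dimensional $k$-vector space with a surjection $\Gamma\otimes_k\sO_Y\to E$. For general $t\in\Gamma$, the section $e+t$ is regular. In particular, $\dim V(e+t)\le\dim Y-m$.
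\end{lemma}

\begin{proof}
View $\Gamma$ as an affine space, and consider the section $(y,t)\mapsto e(y)+t(y)$ on $Y\times\Gamma$. Locally on $Y$ the surjection splits, so the components of this section are part of a system of affine coordinates for $Y\times\Gamma$ over $Y$. Its Koszul complex therefore resolves the structure sheaf of its zero scheme $Z$. The terms of the complex are flat over $\Gamma$, and by generic flatness so is $\sO_Z$ over a dense open subset of $\Gamma$. For $t$ in this subset, the complex remains a resolution on restriction to $Y\times\{t\}$.
\end{proof}

\begin{proposition}[cf.\ {\cite[Proposition 2.1]{LW}}]\label{prop:CycleClass}
The rule $x\mapsto[k(x)]$ defines a surjective homomorphism $\cl^d:\CH^d(X,X^*)\to F^dK_0(X)$.
\end{proposition}

\begin{proof}
Since $X$ is quasi-projective, a coherent sheaf whose stalks have finite projective dimension has a class in $K_0(X)$, additive in exact sequences. This applies to $\sO_C$ for a Cartier curve $C$, and to $\sO_Z$ for a finite subscheme $Z\subset X\setminus X^*$; we have $[\sO_Z]=\cl^d|Z|$.

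Take $C,T,f$ as in the definition of $R^d(X,X^*)$. Replacing $C$ by the scheme-theoretic closure of $C\setminus T$, we may assume that $C$ has no embedded point in $T$. For each $x\in T$ we can then write $f=a_x/b_x$, with $a_x,b_x$ non-zero divisors in $\sO_{C,x}$. Let $\sI,\sJ\subset\sO_C$ be the ideals that are trivial off $T$ and have stalks $(a_x)$, $(b_x)$ at $x\in T$. Multiplication by $f$ is an isomorphism $\sJ\to\sI$, so \eqref{eqn:Order} gives
\[
\cl^d(\Div f)=[\sO_C/\sI]-[\sO_C/\sJ]=[\sJ]-[\sI]=0.
\]

For surjectivity, let $x$ be a closed point of $X_\reg(d)$, with ideal sheaf $\sI_x$. Choose a line bundle $L$ such that $\sI_x\otimes L$ and $L$ are generated by finite dimensional spaces of sections, and let $s$ and $t$ be general $d$-tuples from these two spaces. As $\sO_{X,x}$ is regular of dimension $d$, the tuple $s$ generates $\sI_x\otimes L$ at $x$. Apply Lemma~\ref{lem:General} to $s$ on $X\setminus\{x\}$ and $X^*\setminus\{x\}$, and to $t$ on $X$ and $X^*$. We find that $V(s)=\{x\}\amalg Z$ and $V(t)=Z'$, with $Z$ and $Z'$ finite and disjoint from $X^*$. The two Koszul resolutions give
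\[
[k(x)]+[\sO_Z]=(1-[L^{-1}])^d=[\sO_{Z'}],
\]
so $[k(x)]=\cl^d(|Z'|-|Z|)$.
\end{proof}

\section{Intersecting line bundles}\label{sec:Intersect}

In this section, $\pi:P\to X$ is a smooth projective morphism of pure relative dimension $r$. Put $n:=d+r$ and $P^*:=\pi^{-1}(X^*)$. Then $\dim P^*<n$, and $P\setminus P^*$ is regular of pure dimension $n$.

\begin{definition}
1. A section $s$ of a rank $n$ vector bundle on $P$ is \emph{good} if $V(s)$ is finite and disjoint from $P^*$. A good section is regular, and gives a 0-cycle $\pi_*|V(s)|\in Z^d(X\setminus X^*)$.\\[2pt]
2. A line bundle on $P$ is \emph{$X$-very ample} if it is the pullback of $\sO(1)$ by a closed immersion $P\to\P^N_X$ over $X$.
\end{definition}

The $X$-very ample line bundles are closed under tensor product and include the very ample ones, so they form a sub-semigroup of $\Pic(P)$ that generates the whole group.

\begin{lemma}[Pencil lemma]\label{lem:Pencil}
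Let $E=L_1\oplus\dots\oplus L_n$, with each $L_i$ an $X$-very ample line bundle on $P$. Then $E$ has good sections $s$, and the class of $\pi_*|V(s)|$ in $\CH^d(X,X^*)$ is the same for all of them.
\end{lemma}

\begin{proof}
Choose immersions $P\to\P^{N_i}_X$ giving the $L_i$, and let $\Gamma=\bigoplus_iH^0(\P^{N_i}_k,\sO(1))$. Then $\Gamma$ generates $E$. Since linear forms separate points and tangent vectors, the map
\begin{equation}\label{eqn:Separate}
\Gamma\otimes_kK\to H^0(\xi,E|_\xi)
\end{equation}
is surjective for every length two subscheme $\xi$ of a geometric fiber $P_K=P\times_X\Spec K$.

By Lemma~\ref{lem:General}, applied on $P$ and on $P^*$, a general $t\in\Gamma$ is good. Let $s$ be an arbitrary good section. We show that $\pi_*|V(s)|-\pi_*|V(t)|$ lies in $R^d(X,X^*)$ for general $t$. This suffices, as any two good sections can be compared with the same $t$.

Let $\lambda,\mu$ be homogeneous coordinates on $\P^1$, and let $\A^1$ be the chart $\mu=1$. Set
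\[
W:=V(\lambda s+\mu t)\subset P\times\P^1,\qquad A:=P^*\times\A^1,
\]
and let $q:W\to X$ be the projection, a proper morphism. As $s$ has no zero on $P^*$, we have $q^{-1}(X^*)\subset A$.

\medskip\noindent
{\bf Step 1}. \emph{For general $t$, the scheme $W$ has dimension $\le1$ and is regularly embedded in $P\times\P^1$, and $q^{-1}(X^*)$ is finite.}

Over $\A^1$, this is Lemma~\ref{lem:General} with $e=\lambda s$, applied on $P\times\A^1$ and on $A$. The remaining points of $W$ form the finite set $V(s)\times\{\mu=0\}$, so $\dim W\le1$. These points lie in the regular $(n+1)$-dimensional scheme $(P\setminus P^*)\times\P^1$, so the section $\lambda s+\mu t$ is regular there too.

It follows that $W$ is Cohen-Macaulay of pure dimension one over $X\setminus X^*$. The equations $\mu=0$ and $\lambda=0$ cut out the finite schemes $V(s)$ and $V(t)$ on $W$, so they are non-zero divisors. Putting $f:=\mu/\lambda$, we get from \eqref{eqn:Order}
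\[
q_*\Div f=\pi_*|V(s)|-\pi_*|V(t)|.
\]

\noindent
{\bf Step 2}. \emph{If $d\ge2$ and $t$ is general, each geometric fiber of $q$ over $X^*$ is empty or a single reduced point.}

We must show that $\lambda s+t$ vanishes on no length two subscheme $\xi$ of a geometric fiber $P_K\times\A^1$ of $A\to X^*$. Either $\xi$ lies in a line $\{p\}\times\A^1$, or it embeds in $P_K$. In the first case, $s(p)\neq0$, so the linear equations $\lambda s(p)+t(p)=0$ define at most a reduced point of the line.

The $\xi$ of the second kind are parametrized by the disjoint union $Y$ of two schemes:
\begin{itemize}
\item the open subscheme of $A\times_{X^*}A$ of pairs with distinct images in $P$;
\item the open subscheme of the tangent bundle $T_{A/X^*}$ of vectors with non-zero image in $T_{P/X}$.
\end{itemize}
Since $A\to X^*$ is smooth of relative dimension $r+1$, and $d\ge2$, we have
\[
\dim Y\le(d-1)+2(r+1)<2n.
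\]
The spaces $H^0(\xi,E|_\xi)$ form a vector bundle of rank $2n$ on $Y$. It has a section induced by $\lambda s$, and it is generated by $\Gamma$ because \eqref{eqn:Separate} is surjective. By Lemma~\ref{lem:General}, the section induced by $\lambda s+t$ has no zero for general $t$.

\medskip\noindent
{\bf Step 3}. \emph{The cycle $q_*\Div f$ lies in $R^d(X,X^*)$.}

Since $q$ is proper with finite fibers over $X^*$, there is an open neighborhood $U$ of $X^*$ such that $W_U:=q^{-1}(U)$ is finite over $U$ and $f$ is a unit on $W_U$. After shrinking $U$ around $X^*$, we define a regularly embedded closed subscheme $C^0\subset U$ and a unit $g$ on $C^0$ as follows.

Suppose $d\ge2$. By Step 2 and Nakayama's lemma, $\sO_U\to q_*\sO_{W_U}$ is surjective at each point of $X^*$, so we may assume that $W_U\to U$ is a closed immersion. It is a regular embedding by Step 1 and (F3). Let $C^0$ be its image, and let $g=f$.

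Suppose $d=1$. The fibers of $P\times\P^1\to X$ are smooth of dimension $n$, and over $U$ the $n$ equations of $W$ cut out finite subschemes of them. The equations are thus a regular sequence on each fiber, so $W_U\to U$ is flat \cite[Corollary to Theorem 22.5]{Matsumura}. Let $C^0=U$, and let $g$ be the norm of $f$ for this finite flat morphism.

In either case, delete the isolated points of $C^0$, and let $C$ be the scheme-theoretic closure in $X$ of what remains. Then $C$ is a Cartier curve or is empty, and $g$ is a unit on $C\cap U$. So the divisor of $g$ on $C$ lies in $R^d(X,X^*)$.

Now compute $q_*\Div f$ by applying (F1) to each one-dimensional integral component of $W$. The components that meet $W_U$, counted with their multiplicities, contribute exactly the divisor of $g$ on $C$. Any other component maps onto a point, or onto an integral closed curve disjoint from $X^*$. Such a curve is a Cartier curve, so these contributions also lie in $R^d(X,X^*)$.
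\end{proof}

\begin{proposition}\label{prop:Bracket}
There is a unique map
\[
\Pic(P)^n\to\CH^d(X,X^*),\qquad(L_1,\dots,L_n)\mapsto\langle L_1,\dots,L_n\rangle_P,
\]
that is additive in each variable and is given by the class of Lemma~\ref{lem:Pencil} when all the $L_i$ are $X$-very ample. It has the following properties.
\begin{enumerate}
\item If $D\subset P$ is an effective Cartier divisor, smooth of relative dimension $r-1$ over $X$, then
\[
\langle L_1,\dots,L_{n-1},\sO_P(D)\rangle_P=\langle L_1|_D,\dots,L_{n-1}|_D\rangle_D.
\]
\item It commutes with restriction to $d$-dimensional open subschemes of $X$.
\item The image of $\langle L_1,\dots,L_n\rangle_P$ in $\CH_0(X)$ is $\pi_*(c_1^F(L_1)\cdots c_1^F(L_n)\cap\pi^*[X]_d)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s$ be a section of $L_1\oplus\dots\oplus L_{n-1}$, and let $u,u'$ be sections of line bundles $M,M'$, with $(s,u)$ and $(s,u')$ good. Then $(s,uu')$ is good. At each of its zeros, $u$ and $u'$ are non-zero divisors on $V(s)$, so
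\begin{equation}\label{eqn:Additive}
|V(s,uu')|=|V(s,u)|+|V(s,u')|.
\end{equation}
If all these line bundles are $X$-very ample, we may take general $s,u,u'$. Thus the class of Lemma~\ref{lem:Pencil} is additive in the last variable, and by symmetry in each variable. It therefore extends uniquely, one variable at a time, from the semigroup of $X$-very ample classes to $\Pic(P)$.

By additivity, it is enough to prove (1)--(3) for $X$-very ample $L_i$. For (1), choose $M$ with both $M$ and $M(D)$ very ample, and let $u'$ be the canonical section of $\sO_P(D)$. For general $s$ and $u$, the section $(s,u)$ is good on $P$ and $s|_D$ is good on $D$. As $V(s,u')=V(s|_D)$, the identity \eqref{eqn:Additive} gives
\[
\langle L_1,\dots,L_{n-1},M(D)\rangle_P=\langle L_1,\dots,L_{n-1},M\rangle_P+\langle L_1|_D,\dots,L_{n-1}|_D\rangle_D,
\]
and (1) follows. Property (2) holds because good sections restrict to good sections. For (3), apply (F2) on $\pi^{-1}(X(d))$, which has fundamental class $\pi^*[X]_d$ and coincides with $P$ outside $P^*$.
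\end{proof}

\section{A presentation of $K_0$}\label{sec:K0}

Let $\sim$ be the equivalence relation on isomorphism classes of vector bundles on $X$ generated by
\begin{enumerate}
\item[(a)] $E\sim E\oplus\sO_X$;
\item[(b)] $E\sim E'\oplus E''$ for each exact sequence $0\to E'\to E\to E''\to0$ of vector bundles.
\end{enumerate}

\begin{lemma}\label{lem:K0}
The map $E\mapsto[E]$ is a bijection from the set $\sM$ of equivalence classes to $K_0(X)/\Z\cdot[\sO_X]$. In particular, each element of $K_0(X)$ has the form $m-[E]$, with $m\in\Z$ and $E$ a vector bundle.
\end{lemma}

\begin{proof}
Adding a fixed bundle to both sides of a relation of type (a) or (b) gives a relation of the same type. So $\sM$ is a commutative monoid under direct sum, in which trivial bundles are zero. A summand of an invertible element of a commutative monoid is invertible. By (b), the bundles that are invertible in $\sM$ are thus closed under passing to subbundles and quotient bundles, as well as under direct sums.

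Given $E$, choose a globally generated line bundle $L$ with $E\otimes L$ globally generated. Then $L^{-1}$ is a subbundle of a trivial bundle, and $E$ is a quotient of a finite sum of copies of $L^{-1}$. Hence $E$ is invertible in $\sM$, and $\sM$ is a group. By (b) and the universal property of $K_0$, there is a homomorphism $K_0(X)\to\sM$ taking $[E]$ to the class of $E$. It kills $[\sO_X]$ and provides the inverse map.
\end{proof}

\section{The top degree Chern class}\label{sec:Chern}

\begin{definition}
The \emph{top Segre class} of a vector bundle $E$ of constant rank $r+1\ge1$ on $X$ is
\[
\seg_d(E):=\langle\sO(1),\dots,\sO(1)\rangle_{\P(E)}\in\CH^d(X,X^*),
\]
with $d+r$ entries. We set $\seg_d(0):=0$.
\end{definition}

\begin{lemma}\label{lem:Segre}
Suppose that $X$ is connected. If $E\sim F$, then $\seg_d(E)=\seg_d(F)$.
\end{lemma}

\begin{proof}
On $\P(\sO_X)=X$ the bundle $\sO(1)$ is trivial, so $\seg_d(\sO_X)=0$. It remains to treat the relations (a) and (b) for $E\ne0$.

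The divisor $\P(E)\subset\P(E\oplus\sO_X)$ is the zero scheme of a section of $\sO(1)$. So Proposition~\ref{prop:Bracket}(1) gives $\seg_d(E\oplus\sO_X)=\seg_d(E)$.

For (b), let $\iota:E'\to E$ be the inclusion, and let $\tilde E$ be the cokernel of
\[
(\iota,\lambda):E'\boxtimes\sO_{\P^1}\to(E\boxtimes\sO_{\P^1})\oplus(E'\boxtimes\sO_{\P^1}(1)).
\]
This is a vector bundle on $X\times\P^1$, which restricts to $E''\oplus E'$ on $\lambda=0$ and to $E$ on $\mu=0$. The scheme $P=\P(\tilde E)$ is smooth and projective over $X$. It contains $\P(E'\oplus E'')$ and $\P(E)$ as divisors of the same line bundle $N$, the pullback of $\sO_{\P^1}(1)$. By Proposition~\ref{prop:Bracket}(1),
\[
\seg_d(E'\oplus E'')=\langle\sO_P(1),\dots,\sO_P(1),N\rangle_P=\seg_d(E).\qedhere
\]
\end{proof}

The group $\CH^d(X,X^*)$ is the direct sum of the corresponding groups for the $d$-dimensional connected components of $X$. So it is enough to define $c_d$ for connected $X$, and to take the sum over these components in general.

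\begin{theorem}\label{thm:Chern}
For connected $X$, there is a unique map of pointed sets
\[
c_d:K_0(X)\to\CH^d(X,X^*)
\]
with $c_d(m-[E])=\seg_d(E)$ for all integers $m$ and vector bundles $E$. For arbitrary $X$, the resulting map has the following properties.
\begin{enumerate}
\item It commutes with restriction to $d$-dimensional open subschemes of $X$.
\item The image of $c_d(\alpha)$ in $\CH_0(X)$ is $c_d^F(\alpha)\cap[X]_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence and uniqueness follow from Lemmas~\ref{lem:K0} and \ref{lem:Segre}. The two properties follow from Proposition~\ref{prop:Bracket}(2),(3) for $P=\P(E)$, and the definition of $c_d^F(-[E])$.
\end{proof}

\section{Riemann-Roch theorem}\label{sec:RR}

We begin with the formula in the ordinary Chow group. This is a form of the classical Riemann-Roch theorem without denominators, and we prove it directly.

\begin{lemma}\label{lem:Ordinary}
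For $z\in Z^d(X\setminus X^*)$, we have $c^F(\cl^d(z))\cap[X]_d=[X]_d+\epsilon[z]$ in $\CH_*(X)$.
\end{lemma}

\begin{proof}
The total Chern class takes sums to products and acts as the identity on $\CH_0(X)$. So the $z$ for which the formula holds form a subgroup, and we may assume that $z$ is a closed point $x$. Let $Y$ be the unique integral component of $X$ through $x$. The class $[k(x)]$ restricts to zero on the other components, so we need to show that
\begin{equation}\label{eqn:Component}
c^F([k(x)])\cap[Y]=[Y]+\epsilon[x].
\end{equation}

Choose a line bundle $L$ on $Y$ and $d$ sections of $\sI_x\otimes L$ that generate it at $x$. Their zero scheme is $\{x\}\amalg Z$ for some closed subscheme $Z\subset Y$. Let $\tilde Y$ be the blow-up of $Y$ along $Z$, with exceptional divisor $D$. The map $p:\tilde Y\to X$ is an isomorphism over a neighborhood of $x$. Writing $y=p^{-1}(x)$, we thus have $p^*[k(x)]=[k(y)]$.

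Dividing the $d$ sections by the equation of $D$ gives sections of $M:=L|_{\tilde Y}(-D)$ whose zero scheme is exactly the reduced point $y$. Together they form a regular section of $M^{\oplus d}$. With $h=c_1^F(M)$, (F2) and the Koszul resolution give
\[
h^d\cap[\tilde Y]=[y],\qquad[k(y)]=\sum_{j=0}^d(-1)^j\binom dj[M^{-j}].
\]
Hence $c^F([k(y)])=\prod_j(1-jh)^{(-1)^j\binom dj}$. As a formal power series in $h$, this product has logarithm
\[
-\sum_{i\ge1}\frac{h^i}{i}\sum_{j=0}^d(-1)^j\binom djj^i.
\]
The inner sum is zero for $i<d$ and is $(-1)^dd!$ for $i=d$. So the product equals $1+\epsilon h^d$ modulo $h^{d+1}$ in $\Z[[h]]$, and $c^F([k(y)])\cap[\tilde Y]=[\tilde Y]+\epsilon[y]$. Applying $p_*$ and the projection formula gives \eqref{eqn:Component}.
\end{proof}

\begin{theorem}[Riemann-Roch for 0-cycles]\label{thm:RR}
The map $c_d$ is additive on $F^dK_0(X)$, and
\[
c_d\circ\cl^d=\epsilon\cdot\id_{\CH^d(X,X^*)},\qquad\cl^d\circ c_d|_{F^dK_0(X)}=\epsilon\cdot\id_{F^dK_0(X)}.
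\]
\end{theorem}

\begin{proof}
Since $\cl^d$ is a surjective homomorphism, the first identity implies both the additivity and the second identity. So we must show that
\[
\delta_X(z):=c_d(\cl^d(z))-\epsilon[z]\in\CH^d(X,X^*)
\]
vanishes for every $z\in Z^d(X\setminus X^*)$. The argument that follows is Levine's reduction to degrees. By Theorem~\ref{thm:Chern}(1), we have
\begin{equation}\label{eqn:DeltaRestrict}
\delta_X(z)|_U=\delta_U(z|_U)
\end{equation}
for each open subscheme $U\subset X$ of dimension $d$.

Let $\bar X$ be a projective closure of $X$, and put $\bar X^*=X^*\cup(\bar X\setminus X)$. Then $(\bar X,\bar X^*)$ is a pair of dimension $d$ with $\bar X\setminus\bar X^*=X\setminus X^*$, and $\delta_X(z)$ is the restriction of $\delta_{\bar X}(z)$. We may therefore assume that $X$ is projective. By Theorem~\ref{thm:Chern}(2) and Lemma~\ref{lem:Ordinary}, each $\delta_X(z)$ then has degree zero.

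Let $x$ be a closed point of $X\setminus X^*$. By \eqref{eqn:DeltaRestrict}, the classes $\delta_X(z+x)$ and $\delta_X(z)$ have the same restriction to $X\setminus\{x\}$. By Lemma~\ref{lem:Restrict}, they differ by $m[x]$ for some integer $m$. Taking degrees gives $m\cdot[k(x):k]=0$, so $m=0$. Thus $\delta_X(z+x)=\delta_X(z)$ for all $z$ and $x$, and $\delta_X$ is constant, with value $\delta_X(0)=0$.
\end{proof}

Proposition~\ref{prop:CycleClass} and Theorems~\ref{thm:Chern} and \ref{thm:RR} prove Theorem~\ref{IntroThm} and its Corollary.

\section{Comparison with Levine's construction}\label{sec:Comparison}

It remains to see that our $c_d$ is the map of \cite{L26}. Nothing above depends on this section.

Let $H$ be a product of Grassmannians, with the action of the corresponding product $G$ of general linear groups, and let $f:X\to H$ be a morphism. Write $X^\circ=X\setminus X^*$. Suppose $\zeta$ is a codimension $d$ cycle on $H$ whose support has finite inverse image in $X$, contained in $X^\circ$. The graph of $f$ is regularly embedded in $X^\circ\times H$, and intersecting it with $X^\circ\times\zeta$ defines the 0-cycle $f^*\zeta$ \cite[\S8.1]{Fulton}.

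For connected $X$, Levine writes an element of $K_0(X)$ as $f^*\beta$, with $\beta$ a difference of two $G$-equivariant vector bundles on such an $H$. He takes any cycle $\zeta$ representing $c_d(\beta)\in\CH^d(H)$, and assigns to $f^*\beta$ the class of $f^*(g\zeta)$ for general $g\in G(k)$ \cite[Theorem 4.10, Definition 6.1, Theorem 6.3]{L26}. The next result shows that this is our $c_d(f^*\beta)$.

\begin{proposition}
Let $\beta\in K_0(H)$ be a difference of classes of $G$-equivariant vector bundles. There is a cycle $\zeta$ representing $c_d(\beta)$ such that, for each $f:X\to H$ and general $g\in G(k)$,
\[
c_d(f^*\beta)=[f^*(g\zeta)]\in\CH^d(X,X^*).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:K0} for $H$, we can write $\beta=m-[F]$, with $F$ of rank $r+1\ge1$. Let $\rho:\P(F)\to H$ be the projection, put $n=d+r$, and write $\sO(1)=L\otimes M^{-1}$ with $L$ and $M$ very ample. For $0\le j\le n$, let $Z_j\subset\P(F)$ be the zero scheme of a regular section $\sigma_j$ of $L^{\oplus(n-j)}\oplus M^{\oplus j}$. Each $Z_j$ is empty or Cohen-Macaulay of pure dimension $\dim H-d$. Expanding $(c_1^F(L)-c_1^F(M))^n$ and using (F2), we see that $c_d(\beta)$ is represented by
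\[
\zeta:=\sum_j(-1)^j\binom nj\rho_*|Z_j|.
\]

For $g\in G(k)$, put $f_g=g^{-1}\circ f$. Then $f_g^*\beta=f^*\beta$ by equivariance. We take fiber products over $H$ using $f_g$, and let $\pi$ be the projection of $\P(f_g^*F)=X\times_H\P(F)$ to $X$. Kleiman's theorem \cite[Theorem 2]{Kleiman} says that for $H$-schemes $Y$ and $Z$, the fiber product of $Z$ with a general translate of $Y$ has dimension at most $\dim Y+\dim Z-\dim H$. So for general $g$, each $X\times_HZ_j$ is finite and each $X^*\times_HZ_j$ is empty; that is, the $\sigma_j$ pull back to good sections on $\P(f_g^*F)$. As $L$ and $M$ pull back to $X$-very ample line bundles, Proposition~\ref{prop:Bracket} gives
\[
c_d(f^*\beta)=\seg_d(f_g^*F)=\sum_j(-1)^j\binom nj\bigl[\pi_*|X\times_HZ_j|\bigr].
\]

The local equations of the graph of $f_g$ pull back to a regular sequence on the Cohen-Macaulay scheme $X^\circ\times Z_j$. The refined intersection of the graph with this scheme is therefore the cycle $|X\times_HZ_j|$ \cite[Example 6.2.1, Proposition 7.1]{Fulton}. Refined intersection commutes with proper pushforward \cite[Theorem 6.2(a)]{Fulton}, so $\pi_*|X\times_HZ_j|=f_g^*\rho_*|Z_j|$. This holds in the Chow group of the finite scheme $f_g^{-1}(\rho(Z_j))$, and so is an equality of cycles. Summing over $j$, we obtain $c_d(f^*\beta)=[f_g^*\zeta]=[f^*(g\zeta)]$.
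\end{proof}

\end{document}
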